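# Orthogonality of the unitary and ideal Fermi gases: A two-body perspective

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the squared overlap between the ground states of the unitary and the ideal two-component Fermi gas. Levinsen, Massignan, Endo and Parish showed that it vanishes at large particle number $N$ in an isotropic harmonic trap, but their bound tends to 0.942 in uniform space and to 1 for a polaron. We show that the imaginary-time return amplitude of a Slater determinant is controlled by that of a single pair. As a consequence, the overlap of the uniform unpolarized gas vanishes exponentially, and for the measured Bertsch parameter it is below $e^{-0.12N}$ at large $N$. The hyperangular overlap, previously bounded only by 1, is below $e^{-0.10N}$. We also extend the trapped result to anisotropic traps, and show that the best possible determinant in a box has overlap $e^{-\Theta(N)}$. Finally, we derive an exact bound on the polaron residue in terms of the energy and the contact. Published estimates of these give 0.764, compared with the Monte Carlo residue 0.759.

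## I. Introduction

A two-component Fermi gas with infinite scattering length has no interaction length scale. Its ground-state energy is therefore a universal fraction $\xi$ of the ideal-gas energy [1,2], measured to be $\xi=0.376(4)$ [3]. Much less is known about how the wave functions of the two gases compare. The basic measure is their squared overlap $Z$, which for a single impurity is the polaron residue.

Levinsen *et al.* [4] bounded this overlap by separating the hyperradius from the hyperangles. For the unpolarized gas in an isotropic trap they obtained $\ln Z\le-d_\xi N^{4/3}[1+o(1)]$, with $d_\xi\simeq0.0506$. Their argument measures the different sizes of the two clouds and replaces the hyperangular overlap $Z_\Omega$, which contains the correlations, by 1. At large $N$ it gives only $Z\le0.942$ in uniform space and $Z\le1$ for the polaron. We are not aware of later improvements of these bounds.

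Exponentially small overlaps are generally expected in extended systems [5], and fidelities in the BCS–BEC crossover have been studied for BCS wave functions [6]. For the exact unitary ground state there is no small parameter, and even the energy variance of the Fermi sea diverges in the zero-range limit.

In this paper we control the correlations using the two-body problem. We rely on Lieb's spin-reflection positivity [7] and on an idea from Goto's recent proof of stability of the zero-range gas [8]. Goto showed that the antisymmetric power of the free resolvent is a supersolution of the stationary many-body equation. We extend this to the time evolution of an arbitrary positive pair wave function.

Our results are as follows. Items 1–4 concern the unpolarized gas at large $N$.

1. In a periodic box, $Z$ decays exponentially for any $\xi<1$. If $\xi\le0.38$, then $Z\le e^{-0.12N}$.
2. The hyperangular overlap also decays exponentially. If $\xi\le0.38$, then $Z_\Omega\le e^{-0.10N}$. This factor multiplies both the trapped and the uniform bound of Ref. [4].
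3. An upper bound of the form $e^{-cN^{4/3}}$ holds in every anisotropic harmonic trap.
4. In a box, the largest squared overlap with any product of spin-up and spin-down determinants lies between $e^{-c_2N}$ and $e^{-c_1N}$, for constants $c_1,c_2>0$.
5. A polaron of energy $-AE_F$ and contact $C$ has residue $Z\le 2C/(3\pi^2A^2k_F)$.

Section II defines the model, and Sec. III derives the reduction to two bodies. Section IV treats the unpolarized gas and Sec. V the polaron. Section VI collects the open questions.

## II. The unitary Fermi gas

We consider $N=N_\uparrow+N_\downarrow$ fermions of equal mass and set $\hbar=m=1$. Let $\Psi$ and $\Psi_0$ be normalized unitary and ideal ground states, with energies $E$ and $E_0$. We write

$$Z=|\langle\Psi_0|\Psi\rangle|^2,\qquad \Delta=E_0-E .$$

We take $\Psi_0=S_\uparrow\otimes S_\downarrow$ to be a product of determinants of one-body eigenstates. For an open shell, a general ideal ground state is a combination of $e^{O(N^{2/3})}$ such products. This does not affect the exponential rates below.

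### A. Lattice model and zero-range limit

We use the standard regularization on a cubic lattice of spacing $b$ [2]:

$$H=H_0-\frac{U}{b^3}\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow},\qquad \frac1U=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\frac1{2\epsilon_k}-\frac1{4\pi a}. \tag{1}$$

Here $H_0=\sum_{xy\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}$. The real symmetric matrix $h$ contains the trap potential, if present, and the kinetic energy

$$\epsilon_k=b^{-2}\sum_\nu(1-\cos k_\nu b)\ge 2k^2/\pi^2 .$$

We set $1/a=0$ until Sec. V, and denote the Hamiltonian of one $\uparrow\downarrow$ pair by $H_2$.

In a periodic box of side $L$, the many-body limit means $N\to\infty$ at fixed Fermi momentum $k_F$, together with $k_Fb\to0$. The order of the two limits is immaterial for our bounds. The Fermi energy is $E_F=k_F^2/2$.

At energy $-\lambda<0$ and zero total momentum, the two-body T matrix obeys

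$$\frac1{T(\lambda)}=\frac1U-\frac1{L^3}\sum_k\frac1{2\epsilon_k+\lambda}\ \longrightarrow\ \frac{\sqrt\lambda}{4\pi}. \tag{2}$$

Indeed, the fourth derivatives of the summand are integrable uniformly in $b$, so Poisson summation replaces the sum by an integral with error $O(L^{-4})$. Dominated convergence then gives the limit.

At total momentum $Q$ the denominator becomes $\epsilon_k+\epsilon_{Q-k}+\lambda$, and convexity of $1/x$ shows that the sum can only decrease. Thus, whenever $1/T(\lambda)>0$, we have $H_2>-\lambda$, and the T matrix is at most $T(\lambda)$ for every $Q$.

### B. Trapped system and hyperspherical coordinates

For harmonic traps we take $b\to0$ first. As is standard [2], we identify this limit, including the matrix elements of $e^{-tH}$, with the scale-invariant zero-range model used in Ref. [4]. The results for a box do not need this identification.

In an isotropic trap of frequency $\omega=1$, the ground state separates as [2]

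$$\Psi=\psi_{\rm CM}\,R^{-(3N-4)/2}F_s(R)\,\Phi_s(\Omega).$$

The function $F_s\propto R^{s+1/2}e^{-R^2/2}$ is the ground state of

$$H_s=-\frac12\frac{d^2}{dR^2}+\frac{s^2-1/4}{2R^2}+\frac{R^2}2, \tag{3}$$

and $E=s+5/2$. The same form holds for $\Psi_0$, with $s_0=E_0-5/2$.

With normalized factors, define $Z_\Omega=|\langle\Phi_{s_0}|\Phi_s\rangle|^2$. The overlaps considered in Ref. [4], for the trap and for zero-energy states in uniform space, are

$$Z_{\rm trap}=\frac{\Gamma(\frac{s+s_0}2+1)^2}{\Gamma(s+1)\Gamma(s_0+1)}\,Z_\Omega,\qquad Z_{\rm free}=\frac{4(s+1)(s_0+1)}{(s+s_0+2)^2}\,Z_\Omega . \tag{4}$$

For the unpolarized gas our only many-body input is the energy, as in Ref. [4]. We have $E/E_0\to\xi$ in a box and $E/E_0\to\sqrt\xi$ in a trap, and upper bounds on these ratios suffice. We quote numbers for $\xi\le0.38$, as measured, and for $\xi\le0.60$, which follows from the variational BCS value 0.59 [1].

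## III. Reduction to the two-body problem

In this section the lattice is finite, $h$ is any real symmetric matrix, and $U\ge0$.

### A. Evolution of paired states

Let $K=\sum h_{xy}c_x^\dagger c_y$ act on a single spin component. Expanding in the interaction gives

$$e^{-tH}=\int d\mu\;M\otimes M,\qquad M=e^{-(t-t_l)K}\hat n_{x_l}\cdots e^{-(t_2-t_1)K}\hat n_{x_1}e^{-t_1K}. \tag{5}$$

The measure $d\mu$ sums over the number $l$, the positions and the ordered times of the collisions, with weight $(U/b^3)^l$. It is positive, and each $M$ is a real matrix.

Take $N_\uparrow=N_\downarrow=n$. Following Lieb [7], we regard a state as a matrix $W$ whose rows and columns label the spin-up and spin-down configurations. The scalar product is ${\rm Tr}\,W^\dagger W'$, and

$$H(W)=KW+WK-\frac U{b^3}\sum_x\hat n_xW\hat n_x .$$

By Eq. (5), $e^{-tH}(W)=\int d\mu\,MWM^\dagger$. Time evolution therefore preserves positive semidefinite matrices.

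For $n=1$, a state is a pair wave function $g_{xy}$. Let $G(g)$ act as $g\otimes\cdots\otimes g$ in each particle-number sector of the one-component Fock space. In the $n$-particle sector it describes $n$ pairs in the state $g$.

For $g\ge0$, set $g_t=e^{-tH_2}(g)$, which is also positive semidefinite. We claim the matrix inequality

$$e^{-tH}\big(G(g)\big)\le G(g_t). \tag{6}$$

To prove it, note that the matrix elements of $G(g)$ are minors of $g$. Cofactor expansion gives

$$\frac d{d\varepsilon}G(g+\varepsilon f)\Big|_{\varepsilon=0}=\sum_{xy}f_{xy}\,c_x^\dagger G(g)c_y .$$

For $f=hg+gh$ this derivative equals $KG+GK$, because $G(e^{\varepsilon h}ge^{\varepsilon h})=e^{\varepsilon K}G(g)e^{\varepsilon K}$. The two-body equation is

$$\dot g_t=-hg_t-g_th+Ub^{-3}\,{\rm diag}(g_t).$$

Hence $G_t=G(g_t)$ satisfies

$$\dot G_t+H(G_t)=\frac U{b^3}\sum_xc_x^\dagger\left[(g_t)_{xx}G_t-c_xG_tc_x^\dagger\right]c_x\equiv D_t . \tag{7}$$

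Define $d_x=\sum_y(g_t^{1/2})_{xy}c_y$. Then $c_xG_t^{1/2}=G_t^{1/2}d_x$ and $\{d_x,d_x^\dagger\}=(g_t)_{xx}$. The bracket in Eq. (7) is therefore

$$G_t^{1/2}d_x^\dagger d_xG_t^{1/2}\ge0 .$$

This is the Pauli-blocking sign used in Ref. [8] for $g=(h+\lambda)^{-1}$. It follows that $D_t\ge0$, and

$$G_t-e^{-tH}\big(G(g)\big)=\int_0^tdt'\,e^{-(t-t')H}(D_{t'})\ge0,$$

which proves Eq. (6).

We record one consequence for later use. Every Hermitian $W$ lies between $\pm\|W\|G(1)$, so by Eq. (6) no state grows faster than $e^{-ntE_2}$, where $E_2$ is the two-body ground-state energy. Thus

$$E\ge nE_2 . \tag{8}$$

For the lattice Laplacian this is Goto's stability bound [8].

### B. Return amplitude of a determinant

Let $S$ be a normalized determinant of $n$ orbitals, and let $P$ project onto their span. The state $S\otimes S^*$ corresponds to the matrix $|S\rangle\langle S|$. Its return amplitude is

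$$\mathcal A(S)=\langle S\otimes S^*|e^{-tH}|S\otimes S^*\rangle=\int d\mu\,|\langle S|M|S\rangle|^2 .$$

Choose any $g\ge0$ with the same range as $P$. Then $G(g)=(\det_Pg)\,|S\rangle\langle S|$, where $\det_P$ is the determinant on that range. Multiplying Eq. (6) by $G(g)$ and taking the trace gives

$$({\det}_Pg)^2\,\mathcal A(S)\le{\det}_P\big(g^{1/2}g_tg^{1/2}\big)\le\Big[\frac1n\langle g|e^{-tH_2}|g\rangle\Big]^n. \tag{9}$$

The last step is the inequality between geometric and arithmetic means. Equation (9) holds for arbitrary orbitals at every $b$, so it carries over to the zero-range limit.

For any two determinants, even with different particle numbers, the spectral decomposition and the Cauchy–Schwarz inequality in Eq. (5) give

$$|\langle S_\uparrow\otimes S_\downarrow|\Psi\rangle|^2e^{-tE}\le\langle S_\uparrow\otimes S_\downarrow|e^{-tH}|S_\uparrow\otimes S_\downarrow\rangle\le\sqrt{\mathcal A(S_\uparrow)\mathcal A(S_\downarrow)} . \tag{10}$$

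For a Fermi sea with orbitals $\phi_j$ and energies $\epsilon_j$ we choose $g=Pe^{th}$, so that $\det_Pg=\exp(t\sum_j\epsilon_j)$. Define $q(t)=n^{-1}\langle g|e^{-tH_2}|g\rangle$ for each spin component. We obtain, for all particle numbers and all $t>0$,

$$\boxed{\,Ze^{t\Delta}\le\langle\Psi_0|e^{-t(H-E_0)}|\Psi_0\rangle\le q_\uparrow(t)^{N_\uparrow/2}\,q_\downarrow(t)^{N_\downarrow/2}.\,} \tag{11}$$

The function $q$ involves only two particles in vacuum. The term without collisions contributes 1. Summing all terms between the first and the last collision gives

$$q(t)=1+\frac1n\int_{u,v,w\ge0}du\,dv\int d^3r\;\rho_{t-2v}(\mathbf r)\,[\mathcal T(u)\rho_{t-2w}](\mathbf r). \tag{12}$$

Here $w=t-u-v$, and

$$\rho_y(\mathbf r)=\sum_{j=1}^ne^{y\epsilon_j}|\phi_j(\mathbf r)|^2 .$$

The operator $\mathcal T(u)$ is the inverse Laplace transform of the T matrix. It acts on the position of the pair.

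## IV. Wave-function overlaps of the unpolarized gas

### A. Uniform systems

In a periodic box $\rho_y$ is constant, so only zero total momentum enters Eq. (12). The measure $\mathcal T(u)du$ is positive. By Eq. (2) and the continuity theorem for Laplace transforms [9], it converges to $4\sqrt{\pi/u}\,du$. The function of $u$ multiplying it is continuous, vanishes at $u=t$, and converges uniformly. We may therefore take the limit in Eq. (12).

Set $\tau=2E_Ft$. Using $n/L^3=k_F^3/6\pi^2$ and $\int du\,dv\,u^{-1/2}=\frac43t^{3/2}$, we find

$$q\to q_{\rm box}(\tau)=1+\frac8{9\pi^{3/2}}\,\tau^{3/2}\;\overline{e^{\tau Y}},\qquad Y=(\tfrac12-v)X+(\tfrac12-w)X'. \tag{13}$$

The times $u,v,w$ are now in units of $t$, and the bar averages them with weight $\frac34u^{-1/2}du\,dv$. It also averages over two independent values $X,X'$ of $k^2/k_F^2$, with $\mathbf k$ uniform in the Fermi sphere. The power $\tau^{3/2}$ is familiar from the short-time response of an impurity [10].

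Since $\Delta\simeq\frac35(1-\xi)NE_F$, Eq. (11) yields

$$\boxed{\,Z\le e^{-\gamma N+o(N)},\qquad\gamma=\frac12\sup_{\tau>0}\Big[\frac35(1-\xi)\tau-\ln q_{\rm box}(\tau)\Big].\,} \tag{14}$$

Because $\ln q_{\rm box}=O(\tau^{3/2})$, the rate $\gamma$ is positive for every $\xi<1$. The same reasoning gives exponential decay at any polarization for which $\Delta$ is proportional to $N$.

An explicit rate needs only two moments of $Y$. We have

$$\overline v=\overline w=\tfrac25,\quad\overline{v^2}=\overline{w^2}=\tfrac8{35},\quad\overline{vw}=\tfrac4{35},\quad\overline X=\tfrac35,\quad\overline{X^2}=\tfrac37,$$

and hence $\overline Y=3/25$ and $\overline{Y^2}=51/1225$. Since $Y\le1$ and $(e^x-1-x)/x^2$ is increasing,

$$\overline{e^{\tau Y}}\le1+\tau\overline Y+(e^\tau-1-\tau)\overline{Y^2}. \tag{15}$$

This gives $q_{\rm box}(2)<1.643$ and $q_{\rm box}(1)<1.184$. Therefore

$$\gamma>0.123\quad(\xi\le0.38),\qquad\gamma>0.035\quad(\xi\le0.60).$$

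### B. Isotropic traps and the hyperangular overlap

To isolate $Z_\Omega$, we keep the whole hyperradial tower above the unitary ground state. States with the factors $\psi_{\rm CM}\Phi_s$ and an arbitrary hyperradial function form an invariant subspace, on which $H=H_s+3/2$. The projection of $\Psi_0$ onto this subspace has hyperradial function $F_{s_0}$ and squared norm $Z_\Omega$. Hence

$$\langle\Psi_0|e^{-tH}|\Psi_0\rangle\ge Z_\Omega\,\langle F_{s_0}|e^{-t(H_s+3/2)}|F_{s_0}\rangle .$$

By Eq. (3), $H_s=H_{s_0}-(s_0^2-s^2)/2R^2$. Also $\langle F_{s_0}|R^{-2}|F_{s_0}\rangle=1/s_0$. Jensen's inequality and Eq. (11) then give, at finite $N$ and for every $t>0$,

$$\boxed{\,Z_\Omega\le\exp\Big(-t\,\frac{s_0^2-s^2}{2s_0}\Big)\,q(t)^{N/2}.\,} \tag{16}$$

To evaluate $q$ we use the two-body solution in a trap [11]. In the relative coordinate $\mathbf x=(\mathbf r_1-\mathbf r_2)/\sqrt2$, the oscillator Green's function at energy $-\lambda$, with source at the origin, is

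$$\frac1{2\pi x}-\frac1\pi\frac{\Gamma(\lambda/2+3/4)}{\Gamma(\lambda/2+1/4)}+O(x).$$

At unitarity the constant term of the wave function must vanish. The relative T matrix is thus

$$\pi\frac{\Gamma(\lambda/2+1/4)}{\Gamma(\lambda/2+3/4)}=\int_0^\infty du\,e^{-\lambda u}\sqrt{\frac{2\pi}{\sinh u}},$$

where we used Euler's beta integral. We restore the center-of-mass motion, including the Jacobian $2^{3/2}$ from $(\mathbf r_1+\mathbf r_2)/\sqrt2$ to the pair position $\mathbf r$. The result is

$$\mathcal T(u)=4\sqrt{\frac\pi{\sinh u}}\;\exp\Big[-u\Big(-\frac14\nabla^2+r^2\Big)\Big]. \tag{17}$$

#### 1. Few-body systems

For $N=2$, $\rho_y=\pi^{-3/2}e^{3y/2}e^{-r^2}$ is an eigenfunction of $\mathcal T(u)$. With $\zeta=\sqrt{e^{2t}-1}$, Eq. (12) gives

$$q=1+\frac2\pi(\zeta-\arctan\zeta).$$

Since $\Delta=1$, the limit $t\to\infty$ of Eq. (11) is $Z\le2/\pi$. This is the exact value [4].

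For $N=8$, $\rho_y$ has the extra factor $1+2r^2e^y$ and is a combination of two eigenfunctions. The same integration gives

$$q=1+\frac2\pi\Big[\zeta-\arctan\zeta+\frac{\zeta^3}{16}(1+4e^{-t})\Big].$$

Here $E_0=18$, and few-body calculations give $E\approx12.0$ [12]. For $E\le12.1$, Eq. (16) at $\zeta=1$ already gives $Z_\Omega<0.53$.

#### 2. Many-body limit

Let $E_F$ now be the trapped Fermi energy, and keep $\tau=2E_Ft$ fixed. Write $V=r^2/2$ and $\theta=(1-V/E_F)_+$. We measure lengths in units of $\sqrt{2E_F}$ and densities in units of $E_F^{3/2}$ when taking the limit.

Mehler's formula, summed over all oscillator states, reads

$$\sum_je^{-\beta\epsilon_j}|\phi_j(\mathbf r)|^2=(2\pi\sinh\beta)^{-3/2}e^{-r^2\tanh(\beta/2)}.$$

At fixed $\beta E_F$ it approaches its classical form. The continuity theorem therefore gives the pointwise Thomas–Fermi limit

$$\rho_y(\mathbf r)\simeq\rho(\mathbf r)\,e^{yV}\,\overline{e^{yE_F\theta X}},\qquad\rho=\frac{(2E_F\theta)^{3/2}}{6\pi^2}.$$

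Mehler's formula at $\beta=1/E_F$ also provides a Gaussian majorant, so the convergence holds in $L^2$.

On these scales the kinetic term in Eq. (17) has a coefficient of order $E_F^{-2}$. The exponential thus converges strongly to $e^{-2uV}$. This cancels the factors $e^{yV}$ in Eq. (12), because $(t-2v)+(t-2w)=2u$. Using $n^{-1}\int\rho^2=\frac{512}{315\pi}\rho(0)$, we obtain

$$q\to q_{\rm trap}(\tau)=1+\frac{512}{315\pi}\,\frac8{9\pi^{3/2}}\,\tau^{3/2}\;\overline{e^{\tau\theta Y}} . \tag{18}$$

The variable $\theta$ is averaged independently, with weight $\rho^2d^3r\propto\theta^3(1-\theta)^{1/2}d\theta$. Thus $\overline\theta=8/11$ and $\overline{\theta^2}=80/143$.

Finally, $(s_0^2-s^2)/2s_0\simeq\frac12(1-\xi)E_0$ and $E_0\simeq\frac34NE_F$. Equation (16) becomes

$$\boxed{\,Z_\Omega\le e^{-\gamma_\Omega N+o(N)},\qquad\gamma_\Omega=\frac12\sup_{\tau>0}\Big[\frac38(1-\xi)\tau-\ln q_{\rm trap}(\tau)\Big].\,} \tag{19}$$

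This rate is again positive for every $\xi<1$. Applying Eq. (15) to $\theta Y$ gives $q_{\rm trap}(2)<1.299$ and $q_{\rm trap}(1)<1.092$. Therefore

$$\gamma_\Omega>0.101\quad(\xi\le0.38),\qquad\gamma_\Omega>0.030\quad(\xi\le0.60).$$

Both overlaps in Eq. (4) are thus exponentially smaller than their bounds in Ref. [4]. In particular, $Z_{\rm free}$, which was bounded there by 0.942, tends to zero.

### C. Anisotropic traps

For $V=\frac12\sum_\nu\omega_\nu^2r_\nu^2$ the hyperradius no longer separates. The $N^{4/3}$ law nevertheless follows from scale invariance and Agmon's method of exponential weights [13]. Let $\hat V=\sum_iV(\mathbf r_i)$, and let $\omega_m$ be the largest frequency.

Dilating any normalized trial state by a factor $\kappa$ gives $E\le\kappa^{-2}\langle H-\hat V\rangle+\kappa^2\langle\hat V\rangle$. The choice $\kappa^2=E/2\langle\hat V\rangle$ shows that $\langle H-\hat V\rangle\ge E^2/4\langle\hat V\rangle$, or equivalently

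$$\langle H-E\rangle\ge\langle\hat V\rangle\Big(1-\frac E{2\langle\hat V\rangle}\Big)^2. \tag{20}$$

Now take the normalized state proportional to $e^{\alpha\hat V}\Psi$. The weight commutes with the contact interaction, so the usual double-commutator identity gives

$$\langle H-E\rangle=\frac{\alpha^2}2\Big\langle\sum_i|\nabla V(\mathbf r_i)|^2\Big\rangle\le\alpha^2\omega_m^2\langle\hat V\rangle . \tag{21}$$

This state is normalizable for $|\alpha|\omega_m<1$. To see this, cap $\hat V$ in the exponent at a large value. The inequality in Eq. (21) still holds, and together with $H\ge\hat V$ it gives $(1-\alpha^2\omega_m^2)\langle\hat V\rangle\le E$. Half of the weight then lies in a fixed bounded region, so the norm stays bounded as the cap is removed.

Let $f(\alpha)=\ln\|e^{\alpha\hat V}\Psi\|^2$, so that $f'=2\langle\hat V\rangle$. Equations (20) and (21) imply $|1-E/f'|\le|\alpha|\omega_m$. Integrating from $\alpha=0$ gives, for either sign of $\alpha$,

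$$f(\alpha)\le-\frac E{\omega_m}\ln(1-\alpha\omega_m).$$

The same estimate holds for $\Psi_0$, with $E_0$ in place of $E$. We insert both into $Z\le\|e^{\alpha\hat V}\Psi\|^2\|e^{-\alpha\hat V}\Psi_0\|^2$ and choose $\alpha\omega_m=(E_0-E)/(E_0+E)$. This yields

$$\ln Z\le-\frac1{\omega_m}\Big[E\ln\frac{2E}{E+E_0}+E_0\ln\frac{2E_0}{E+E_0}\Big]\simeq-\frac{\bar\omega}{\omega_m}\,d_\xi N^{4/3}. \tag{22}$$

Here $\bar\omega$ is the geometric mean frequency, $E_0\simeq\bar\omega(3N)^{4/3}/4$, and

$$d_\xi=\frac{3^{4/3}}4\Big[(1+\sqrt\xi)\ln\frac2{1+\sqrt\xi}+\sqrt\xi\ln\sqrt\xi\Big]$$

is the constant of Ref. [4]. The isotropic exponent is thus recovered without loss.

### D. Arbitrary Slater determinants

We return to the box and ask whether other orbitals could do substantially better than the Fermi sea. Let $Z_{\max}$ be the largest value of $|\langle S_\uparrow\otimes S_\downarrow|\Psi\rangle|^2$ over all determinants. We show that for $\xi<1$ there are positive constants $c_1,c_2$ such that

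$$e^{-c_2N}\le Z_{\max}\le e^{-c_1N} \tag{23}$$

for all sufficiently large $N$ and small $k_Fb$.

#### 1. Upper bound

We use Eq. (9) with $g=P$, an arbitrary projector of rank $n$ with orthonormal orbitals $\phi_j$. Choose units with $t=1$, so that $\tau=k_F^2$, and fix $\tau\le0.01$.

The free two-body resolvent at energy $-1$ maps $P$ to the positive matrix $\int_0^\infty dv\,e^{-v}e^{-vh}Pe^{-vh}$. Its density is

$$\sigma(\mathbf r)=\sum_j\int_0^\infty dv\,e^{-v}\,|(e^{-vh}\phi_j)(\mathbf r)|^2,\qquad\int\sigma={\rm Tr}\,[P(1+2h)^{-1}]\le n .$$

We use $e^{-H_2}\le(1+H_2)^{-1}$ and split the resolvent into its free part and its T-matrix part. The free part is at most $\int\sigma$, because $P\le1$. The bound on the T matrix from Sec. II A then gives

$$\langle P|e^{-H_2}|P\rangle\le\int\sigma+T(1)\int\sigma^2 . \tag{24}$$

Close enough to the many-body limit, $T(1)<12.7$ by Eq. (2).

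We estimate the last term by Rumin's method [14]. Let $\sigma_\eta$ be defined like $\sigma$, but with each orbital projected onto $2\epsilon_k>\eta$. The triangle inequality, with Bessel's inequality for the remaining low momenta, gives

$$\sigma_\eta\ge\big(\sqrt\sigma-\sqrt{\nu(\eta)}\big)_+^2,\qquad\nu(\eta)=\frac1{L^3}\sum_{2\epsilon_k\le\eta}\frac1{1+2\epsilon_k}.$$

In the many-body limit,

$$\nu(\eta)\to\frac{\sqrt\eta-\arctan\sqrt\eta}{2\pi^2}\le\min\Big(\frac\eta{8\pi^2},\frac{\eta^{3/2}}{6\pi^2}\Big).$$

The convergence is uniform on bounded intervals, and $\nu=O(\sqrt\eta)$ uniformly at large $\eta$. Eventually, therefore, $\nu\le\min(\eta/78,\eta^{3/2})$ for all $\eta\ge\tau$. Integrating over $\eta$ gives

$$J(\mathbf r)\equiv\int_\tau^\infty d\eta\,\sigma_\eta(\mathbf r)\ge\max\big(13\sigma^2,\tfrac14\sigma^{5/3}\big)-\tau\sigma .$$

Where $\sigma^{2/3}\ge400\tau$, the last term is at most 1% of the maximum, so $0.99J\ge12.7\sigma^2$. Elsewhere, $\sigma^2\le8000\tau^{3/2}\sigma$. Moreover,

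$$\int J={\rm Tr}\,[P(2h-\tau)_+(1+2h)^{-1}].$$

Equation (24) now becomes

$$\langle P|e^{-H_2}|P\rangle\le n-{\rm Tr}\Big[P\,\frac{2h-0.99(2h-\tau)_+}{1+2h}\Big]+O(\tau^{3/2})\,n ,$$

with an absolute constant in the error term.

For $\tau\le0.01$ the fraction is at least $\min(2h,\tau)/(1+\tau)$. The trace ${\rm Tr}\,[P\min(2h,\tau)]$ is smallest for the Fermi sea, where it equals $\frac35\tau n+o(n)$. Since $E\simeq\frac35\xi\tau n$, Eqs. (9) and (10) give

$$\frac1n\ln Z_{\max}\le-\frac35(1-\xi)\tau+O(\tau^{3/2})+o(1).$$

A small fixed $\tau$ proves the upper bound in Eq. (23).

#### 2. Lower bound

Let $\ell_k=\ln(1+\epsilon_k/E_F)$ and $\Lambda=\sum_k\ell_k(\hat n_{k\uparrow}+\hat n_{k\downarrow})$. The Hamiltonian $H-E_F\Lambda/2$ has the dispersion $\epsilon_k-E_F\ell_k/2\ge\epsilon_k/2$. This change increases the sum in Eq. (2) by at most

$$\frac1{L^3}\sum_k\frac{E_F\ell_k}{(\epsilon_k+\lambda)^2}=O\big(E_F\lambda^{-1/2}\ln(\lambda/E_F)\big).$$

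If $\lambda$ is a sufficiently large fixed multiple of $E_F$, the modified $1/T(\lambda)$ is still positive. Equation (8) then gives $H-E_F\Lambda/2\ge-n\lambda$. Taking the expectation value in $\Psi$ shows that $\langle\Lambda\rangle=O(N)$.

Expand $\Psi$ in products of plane-wave determinants, with probabilities $p_i$ and eigenvalues $\Lambda_i$. By Jensen's inequality,

$$e^{-2\langle\Lambda\rangle}\le\sum_ip_ie^{-2\Lambda_i}\le Z_{\max}\Big[\frac1{n!}\Big(\sum_ke^{-2\ell_k}\Big)^n\Big]^2 .$$

Since $\sum_ke^{-2\ell_k}=O(n)$, the last factor is $e^{O(N)}$. This completes the proof of Eq. (23).

## V. Polaron residue and the contact

For a single impurity $\Delta$ is not extensive, and a resolvent estimate is more useful than Eq. (11). The following Birman–Schwinger argument applies to any particle numbers and any confinement.

Write $H=H_0-UB^2$, where $B\ge0$ and $B^2=b^{-3}\sum_x\hat n_{x\uparrow}\hat n_{x\downarrow}$. In terms of the ideal-gas densities,

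$$I\equiv\|B\Psi_0\|^2=\int d^3r\,\rho_\uparrow(\mathbf r)\rho_\downarrow(\mathbf r).$$

Let $U_a$ and $E(a)$ be the coupling and the ground-state energy at a scattering length $a>0$. By Eq. (1), $1/U_a=1/U-1/4\pi a$.

Choose $\delta\ge E_0-E(a)$, and set $z=E_0-\delta$ and $\mathcal R=(H_0-z)^{-1}$. The inequality $H_0-z\ge U_aB^2$ is equivalent to $B\mathcal RB\le1/U_a$. Hence

$$U^{-1}-B\mathcal RB\ge\frac1{4\pi a}.$$

We insert this into the identity

$$(H-z)^{-1}=\mathcal R+\mathcal RB\,(U^{-1}-B\mathcal RB)^{-1}B\mathcal R$$

and take the expectation value in $\Psi_0$. The left side is at least $Z/(\delta-\Delta)$. The right side is at most $1/\delta+4\pi aI/\delta^2$. Therefore

$$Z\le\Big(1-\frac\Delta\delta\Big)\Big(1+\frac{4\pi aI}\delta\Big). \tag{25}$$

Now take $\delta=E_0-E(a)$ and let $a\to\infty$. Tan's adiabatic relation [15] gives $\delta=\Delta+C/4\pi a+o(1/a)$, where $C$ is the contact at unitarity. We arrive at

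$$\boxed{\,Z\le\frac{C}{\Delta^2}\int d^3r\,\rho_\uparrow\rho_\downarrow .\,} \tag{26}$$

For two trapped particles, $C=4\sqrt{2\pi}$, $I=(2\pi)^{-3/2}$ and $\Delta=1$. The bound is then the exact value $2/\pi$, so the constant in Eq. (26) is optimal.

For the uniform polaron, $I=k_F^3/6\pi^2$ and $\Delta=AE_F$. Thus

$$Z\le\frac2{3\pi^2A^2}\,\frac C{k_F}. \tag{27}$$

Diagrammatic Monte Carlo gives $A=0.615$ and $Z=0.759$ [16]. With the estimate $C=4.28k_F$ [17], the right side of Eq. (27) is 0.764, less than 1% above that residue. The value $C=4.74k_F$ quoted in Ref. [4] gives 0.85. The inequality is exact, but these numbers inherit the uncertainty of their inputs. Read in the other direction, Eq. (27) and the Monte Carlo data require $C\gtrsim4.25k_F$.

No value of the contact is needed to keep $Z$ away from 1. Equation (25) implies $Z\le1-(\Delta-4\pi aI)/\delta$. At $k_Fa=1$ we have $4\pi aI=4E_F/3\pi<0.43E_F$, while Chevy's variational state gives $A\ge0.60$ [18]. Hence

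$$Z\le1-0.17\,E_F/\delta ,$$

where $\delta$ is any upper bound on the impurity's binding energy at $k_Fa=1$. The residue therefore stays below 1 provided this binding energy remains finite as $N_\uparrow\to\infty$. Moser and Seiringer proved such finiteness for a hard-wall cube [19].

## VI. Conclusions and outlook

We have bounded the return amplitude of an attractive Fermi gas by a power of a two-body amplitude. At unitarity, the pair amplitude departs from 1 as $t^{3/2}$, whereas the ground-state energy shift enters linearly in $t$. This forces an exponentially small overlap with the ideal gas, even when both gases have the same uniform density. The hyperangular overlap is exponentially small for the same reason, and in a box no other choice of orbitals avoids the decay.

The mismatch of cloud sizes found in Ref. [4] is a separate effect, which we have shown to persist in anisotropic traps. For the polaron, the energy and the contact give a bound that is nearly saturated by the available numerical data.

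We have not obtained a lower bound on the overlap with the Fermi sea itself, and we do not expect the rates $\gamma$ and $\gamma_\Omega$ to be optimal. Retaining part of the Pauli-blocking term $D_t$ in Eq. (7) would be a natural way to improve them. A lower bound $Z_\Omega\ge e^{-o(N^{4/3})}$ would also show that $d_\xi$ is the exact leading exponent in an isotropic trap.

## References

[1] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).

[2] Y. Castin and F. Werner, in *The BCS-BEC Crossover and the Unitary Fermi Gas*, edited by W. Zwerger (Springer, 2012), p. 127.

[3] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[4] J. Levinsen, P. Massignan, S. Endo, and M. M. Parish, *Universality of the unitary Fermi gas: A few-body perspective*, arXiv:1612.02131.

[5] W. Kohn, Rev. Mod. Phys. **71**, 1253 (1999).

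[6] A. Khan and P. Pieri, *Ground-state fidelity in the BCS-BEC crossover*, arXiv:0905.2165.

[7] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[8] Y. Goto, *Stability and thermodynamic limit of N+M fermion systems with point interactions*, arXiv:2612.22150, in particular Propositions 2.1 and 2.2.

[9] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, 1971), Sec. XIII.1.

[10] M. M. Parish and J. Levinsen, Phys. Rev. B **94**, 184303 (2016).

[11] T. Busch, B.-G. Englert, K. Rzążewski, and M. Wilkens, Found. Phys. **28**, 549 (1998).

[12] X. Y. Yin and D. Blume, Phys. Rev. A **92**, 013608 (2015).

[13] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[14] M. Rumin, Duke Math. J. **160**, 567 (2011); R. L. Frank, J. Spectr. Theory **4**, 1 (2014).

[15] S. Tan, Ann. Phys. **323**, 2971 (2008).

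[16] J. Vlietinck, J. Ryckebusch, and K. Van Houcke, Phys. Rev. B **87**, 115133 (2013).

[17] W. E. Liu, Z.-Y. Shi, M. M. Parish, and J. Levinsen, *Theory of radio-frequency spectroscopy of impurities in quantum gases*, arXiv:2002.01211.

[18] F. Chevy, Phys. Rev. A **74**, 063628 (2006).

[19] T. Moser and R. Seiringer, *Energy contribution of a point interacting impurity in a Fermi gas*, arXiv:1807.00739, Theorem 2.1.
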